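\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}

\newcommand{\C}{\mathbb C}
\newcommand{\Q}{\mathbb Q}
\newcommand{\Z}{\mathbb Z}
\newcommand{\X}{\mathcal X}
\newcommand{\F}{\mathcal F}
\newcommand{\ZZ}{\mathcal Z}
\newcommand{\SP}{\mathrm{SP}}
\newcommand{\OP}{\mathrm{OP}}
\newcommand{\OG}{\mathrm{OG}}
\newcommand{\Sp}{\mathrm{Sp}}
\newcommand{\spl}{\mathfrak{sp}}
\newcommand{\p}{\mathfrak p}
\DeclareMathOperator{\Pf}{Pf}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\Gr}{Gr}
\DeclareMathOperator{\im}{im}
\newcommand{\num}[1]{\medskip\noindent\textbf{#1.}\ }

\newtheorem{lemma}{Lemma}
\newtheorem*{propA}{Proposition A}
\newtheorem*{propB}{Proposition B}
\newtheorem*{theorem}{Theorem}
\newtheorem*{corollary}{Corollary}
\theoremstyle{definition}
\newtheorem*{remarks}{Remarks}

\title[The spin Farahat--Higman ring]
{On a geometric realization of the spin Farahat--Higman ring}
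\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
The even centre of the integral spin group algebra of $S_n$ is filtered by
the number of transpositions. The associated graded ring was studied by Tysse
and Wang \cite{TW}. We prove that it is the integral cohomology ring of a
smooth affine variety of dimension $2n$, defined by one matrix equation, and
that the class sums are the fundamental classes of explicit subvarieties. For
the ordinary group algebra this role is played by the Hilbert scheme of
$\C^2$, by \cite{LS} and \cite{Va}. We know of no earlier geometric
realization in the spin case.
\end{abstract}

\maketitle

\section*{A. Background and notation}

\num{A.1}
Let $\SP_n$ and $\OP_n$ be the sets of partitions of $n$ into distinct parts
and into odd parts. A partition $\mu$ has $l(\mu)$ parts, of which $m_k(\mu)$
are equal to $k$, and $z_\mu=\prod_k k^{m_k(\mu)}m_k(\mu)!$. For
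$\mu\in\OP_n$ put $\|\mu\|=(n-l(\mu))/2$. For strict partitions,
$\lambda\to\nu$ means that $\nu$ is obtained from $\lambda$ by adding a box,
and $g_\lambda$ is the number of chains $\emptyset\to\dots\to\lambda$.

Let $\Gamma=\bigoplus_n\Gamma_n$ be the ring with $\Z$-basis the Schur
$P$-functions $P_\lambda$, $\lambda$ strict (see \cite[III.8]{Ma}). We write
$[f:P_\lambda]$ for the coefficient of $P_\lambda$ in $f$, and $p_\mu$ for
the power sums. One has $P_1^n=\sum_{\lambda\in\SP_n}g_\lambda P_\lambda$ and
$P_k=\sum_{\nu\in\OP_k}2^{l(\nu)-1}p_\nu/z_\nu$. Hence, for $\mu\in\OP_n$,
\begin{equation}\tag{A.2}
\prod_k\frac{P_k^{m_k(\mu)}}{m_k(\mu)!}\ \in\
\frac{p_\mu}{z_\mu}+\sum_{\nu\in\OP_n,\ \|\nu\|<\|\mu\|}\Q\,p_\nu .
\end{equation}
Schur's Pfaffian formula writes each $P_\lambda$ as a polynomial in the $P_k$
with integer coefficients, and
\[
P_k^2+2\sum_{0<i<k}(-1)^iP_{k+i}P_{k-i}+(-1)^kP_{2k}=0 .
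\]
Together with (A.2), this shows that $\Gamma$ is the polynomial ring
$\Z[P_1,P_3,P_5,\dots]$.

\num{A.3}
Let $\widetilde S_n$ be the double cover of $S_n$ in which transpositions
lift to involutions, and lifts of disjoint transpositions have as commutator
the central element $\epsilon\ne1$. The spin group algebra is
$\Z\widetilde S_n/(\epsilon+1)$. Let $\ZZ_n$ be the set of its central
elements which are supported on even permutations. The following facts are
due to Schur (see \cite{HH}).

A permutation of cycle type $\mu\in\OP_n$ has exactly one lift on which the
basic spin character is positive. Let $d_\mu$ be the sum of these lifts. The
$d_\mu$ form a $\Z$-basis of $\ZZ_n$. Each $\lambda\in\SP_n$ labels an
irreducible spin character $\zeta^\lambda$, and the central characters
\[
\chi_\lambda(d_\mu)=\frac{n!}{z_\mu}\,
\frac{\zeta^\lambda(\mu)}{\zeta^\lambda(1^n)}
\]
identify the algebra $\ZZ_n\otimes\Q$ with $\Q^{\SP_n}$. Finally
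$[p_\mu:P_\lambda]=c_\lambda\,2^{-l(\mu)/2}\zeta^\lambda(\mu)$, where
$c_\lambda$ does not depend on $\mu$. Dividing by the case $\mu=1^n$, we get
\begin{equation}\tag{A.4}
\frac{n!}{g_\lambda}\,[\,p_\mu/z_\mu:P_\lambda]
=2^{\|\mu\|}\chi_\lambda(d_\mu).
\end{equation}

Let $\ZZ_n^k$ be the span of the $d_\mu$ with $\|\mu\|\le k$. Since
$2\|\mu\|$ is the least number of transpositions whose product has type
$\mu$, we have $\ZZ_n^j\,\ZZ_n^k\subset\ZZ_n^{j+k}$. The graded ring
$\Gr\ZZ_n=\bigoplus_k\ZZ_n^k/\ZZ_n^{k-1}$ is the spin Farahat--Higman ring of
rank $n$ (see \cite{TW}). Let $\bar d_\mu$ be the image of $d_\mu$ in degree
$\|\mu\|$.

\num{A.5}
For a strict partition $\lambda$, let $I(\lambda)$ be the decreasing sequence
of its parts, followed by $0$ if $l(\lambda)$ is odd. This identifies strict
partitions with finite subsets of $\{0,1,2,\dots\}$ of even cardinality. Let
$\Pi$ be the set of strict partitions with $\lambda_1\le n$. The spinor
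variety $\OG\subset\mathbb P(\C^\Pi)$ is the closure of the set of points
\[
\bigl(\Pf(a_{ij})_{i,j\in I(\lambda)}\bigr)_{\lambda\in\Pi},
\]
where $(a_{ij})_{0\le i,j\le n}$ is skew-symmetric. It is a component of the
variety of maximal isotropic subspaces of $\C^{2n+2}$.

For $s\in\OG$, the set $\{\lambda: s_\lambda\ne0\}$ has a least element
$\min s$ and a greatest element $\max s$ for inclusion. The Schubert cell
$C^\mu=\{\min s=\mu\}$ has codimension $|\mu|$, and its closure is
$\{\min s\supset\mu\}$. The opposite cell $C_\lambda=\{\max s=\lambda\}$ is
isomorphic to $\C^{|\lambda|}$, and its closure is
$\{\max s\subset\lambda\}$. The classes $[\overline{C^\mu}]$ form a basis of
$H^*(\OG,\Z)$, dual to the basis $[\overline{C_\lambda}]$, and
$[\overline{C^{(1)}}]$ is the hyperplane class. By \cite[\S6]{Pra}, there is
a ring homomorphism $\Gamma\to H^*(\OG,\Z)$ which takes $P_\mu$ to
$[\overline{C^\mu}]$ if $\mu\in\Pi$, and to $0$ otherwise.

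Define an operator on $\C^\Pi$ by $(Ns)_\lambda=\sum_{\lambda\to\nu}s_\nu$.
View $\C^\Pi$ as the dual of $\bigwedge^{\rm even}\C^{n+1}$. Then $N$ is the
transpose of the sum of the derivation $e_i\mapsto e_{i+1}$ (with
$e_{n+1}=0$) and the product by $e_1\wedge e_0$. So $N$ lies in
$\mathfrak{so}_{2n+2}$, and $e^{yN}$ preserves $\OG$. For $s\in\OG$ the
polynomial
\begin{equation}\tag{A.6}
w_s(y)=(e^{yN}s)_\emptyset
=\sum_{\lambda\in\Pi}g_\lambda\,s_\lambda\,\frac{y^{|\lambda|}}{|\lambda|!}
\end{equation}
is defined up to a scalar. It has degree $|\max s|$, and it vanishes at
$a\in\C$ to order $|\min e^{aN}s|$. This is the orthogonal Wronski map (see
\cite{Pu}).

\num{A.7}
Let $(V,\omega)$ be a complex symplectic space of dimension $2n$, and let
$A^*$ denote the adjoint of $A\in\mathrm{End}\,V$. Put
$\spl=\{A: A^*=-A\}$ and $\p=\{A: A^*=A\}$. The trace form is nondegenerate
on both. For $v\in V$ define $R=R_v\in\spl$ by $Rz=\omega(v,z)v$, so that
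$\tr(RA)=\omega(v,Av)$. Let $M_n$ be the set of triples
$(X,Y,v)\in\spl\times\p\times V$ such that
\begin{equation}\tag{A.8}
[X,Y]+XR+RX+1=0 .
\end{equation}
The variety we study is the affine quotient
\[
\X_n=M_n/\!\!/\Sp(V).
\]

Put $Z=Y+R$, and let $b$ be the symmetric form $b(z,z')=\omega(z,Xz')$.
Equation (A.8) reads $XZ-Z^*X+1=0$. It is equivalent to each of the two
relations
\begin{equation}\tag{A.9}
[X,Z]+1=-2RX,\qquad\quad b(Zz,z')-b(z,Zz')=\omega(z,z').
\end{equation}
Since $Y^k\in\p$, we have $\omega(v,Y^kv)=0$ for all $k\ge0$. Thus the
subspace $\C[Y]v$ is isotropic, $Z^kv=Y^kv$, and $Z$ and $Y$ have the same
characteristic polynomial.

Let $\eta_Y$ be the $2$-form $\omega(\cdot,Y\cdot)$, and define $\Pf Y$ by
$\eta_Y^n=(\Pf Y)\,\omega^n$. Then $\Pf(Y+y)$ is a monic polynomial of degree
$n$ in $y$, with square $\det(Y+y)$. Let $\C^{(n)}\simeq\C^n$ be the space of
effective divisors of degree $n$ on $\C$. We have two morphisms
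\[
\pi:\X_n\to\C^{(n)},\qquad \varpi:\X_n\to\C^n .
\]
The first is the divisor of zeros of $\Pf(Y+y)$. The second is given by the
coefficients of the characteristic polynomial of $X$, which is even.

The additive group acts on $\X_n$ by $(X,Y,v)+y=(X,Y+y,v)$. The torus
$T=\C^\times$ acts by
\[
\tau\cdot(X,Y,v)=(\tau^{-1}X,\ \tau Y,\ \tau^{1/2}v),
\]
where the choice of square root is irrelevant because $-1\in\Sp(V)$. For a
fixed point $\xi$ set
\[
\Omega_\xi=\{x:\lim_{\tau\to0}\tau\cdot x=\xi\},\qquad
F_\xi=\{x:\lim_{\tau\to\infty}\tau\cdot x=\xi\}.
\]

\begin{propA}
\textup{(i)} The map $M_n\to\X_n$ is a principal $\Sp(V)$-bundle, and $\X_n$
is smooth of pure dimension $2n$.

\textup{(ii)} The algebra $\C[\X_n]$ is generated by the functions
$\omega(v,X^iY^jv)$ with $i\ge1$ and $j\ge0$. The morphism $(\pi,\varpi)$ is
finite.

\textup{(iii)} The set $\X_n^T$ is finite. The sets $\Omega_\xi$ and $F_\xi$
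are closed subvarieties isomorphic to $\C^n$. They meet only at $\xi$, and
transversally. As sets,
$\varpi^{-1}(0)=\bigsqcup_\xi\Omega_\xi$ and
$\pi^{-1}(n[0])=\bigsqcup_\xi F_\xi$.
\end{propA}

\begin{proof}
(i) We use twice that $[X,Z]=-1$ is impossible on a nonzero space of finite
dimension. By (A.9), this relation holds on the quotient of $V$ by the
subspace generated by $v$ under $X$ and $Z$. So $v$ generates $V$, and
$\Sp(V)$ acts freely on $M_n$.

The left side of (A.8) is a map $\spl\times\p\times V\to\p$. Let $A\in\p$ be
orthogonal to the image of its differential at a point of $M_n$. Varying $Y$
gives $[A,X]=0$. Then $AX\in\spl$ and $\tr A(XR+RX)=2\,\omega(v,AXv)$, so
varying $v$ gives $AXv=0$, that is, $RXA=0$. Varying $X$ gives $ZA=AZ^*$.
Hence $\im A$ is stable under $X$ and $Z$, and $[X,Z]=-1$ on it. So $A=0$,
and $M_n$ is smooth of dimension $\dim\spl+2n$. All orbits have the same
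dimension, hence are closed, and Luna's slice theorem \cite{Lu} gives (i).

(ii) Write $\langle W\rangle=\omega(v,Wv)$. The invariants of $\Sp(V)$ are
generated by the traces of words in $X,Y,R$ (see \cite{Pro}). Hence they are
generated by the functions $\tr W$ and $\langle W\rangle$, where $W$ is a
word in $X,Z$. Let $\mathcal A$ be the subalgebra generated by the
$\langle X^iZ^j\rangle=\langle X^iY^j\rangle$. These vanish for $i=0$. By
(A.9),
\begin{align*}
\langle W_1[X,Z]W_2\rangle
 &=-\langle W_1W_2\rangle-2\langle W_1\rangle\langle XW_2\rangle,\\
\tr(W_1[X,Z]W_2)&=-\tr(W_1W_2)-2\langle XW_2W_1\rangle .
\end{align*}
The first identity shows, by induction on the length of $W$, that
$\langle W\rangle\in\mathcal A$. The second, applied to
$\tr[X,X^iZ^{j+1}]=0$, shows that $(j+1)\tr(X^iZ^j)\in\mathcal A$. It then
gives $\tr W\in\mathcal A$ for all $W$, again by induction. So
$\mathcal A=\C[\X_n]$.

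By (A.9), the pair $(X,Z)$ is a point of the Calogero--Moser space
$\mathcal C_{2n}$ of \cite{Wi}, the affine variety of conjugacy classes of
pairs such that $[X,Z]+1$ has rank one. For $i\ge1$ we have
\[
-2\langle X^iZ^j\rangle=\tr\bigl(([X,Z]+1)X^{i-1}Z^j\bigr),
\]
so $\X_n\to\mathcal C_{2n}$ is a closed embedding. The two characteristic
polynomials define a finite morphism on $\mathcal C_{2n}$ (see \cite{EG},
\cite{FG}). Its restriction to $\X_n$ factors through $(\pi,\varpi)$, which
is therefore finite.

(iii) The weights of $T$ are positive on the target of $\pi$ and negative on
the target of $\varpi$. So the fixed points lie in one fibre of
$(\pi,\varpi)$. Since this morphism is proper, $\tau\cdot x$ has a limit as
$\tau\to0$ if and only if $\varpi(x)=0$, and has a limit as $\tau\to\infty$
if and only if $\pi(x)=n[0]$. The $T$-invariant functions separate the fixed
points, so each $\Omega_\xi$ and each $F_\xi$ is closed. By \cite{BB}, they
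are affine spaces, tangent at $\xi$ to the positive and negative parts of
$T_\xi\X_n$. Their intersection is finite and $T$-stable, so it is $\{\xi\}$.
Their dimensions add up to $2n$, and each is at most $n$ by (ii).
\end{proof}

\section*{B. Equivariant cohomology of $\X_n$}

\num{B.1}
Let $x=(X,Y,v)$, and put $\ell_i=\omega(X^iv,\cdot)\in V^*$. For a strict
partition $\lambda$ with $I(\lambda)=(i_1>\dots>i_{2r})$, put
$\ell_\lambda=\ell_{i_1}\wedge\dots\wedge\ell_{i_{2r}}$. Define a function
$s_\lambda$ on $\X_n$ by
\[
\bigl(\ell_\lambda\wedge e^{\eta_Y}\bigr)_{\rm top}
=s_\lambda(x)\,\omega^n/n!\,.
\]
Then $s_\emptyset=\Pf Y$ and
$s_\lambda(\tau\cdot x)=\tau^{\,n-|\lambda|}s_\lambda(x)$.

The element $X\in\spl$ acts on $\bigwedge V^*$ by a derivation, which is zero
in top degree. It takes $\ell_i$ to $\ell_{i+1}$. By (A.8), it takes $\eta_Y$
to $\omega(\cdot,[X,Y]\,\cdot)=\ell_1\wedge\ell_0-\omega$. Apply it to
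$\ell_\lambda\wedge e^{\eta_Y}$ and take the top degree part. Since
$\eta_{Y+y}=\eta_Y+y\,\omega$, we obtain
\begin{equation}\tag{B.2}
\frac{d}{dy}\,s_\lambda(x+y)=\sum_{\lambda\to\nu}s_\nu(x+y),
\qquad\text{hence}\qquad
\Pf(Y+y)=\sum_\lambda g_\lambda\,s_\lambda(x)\,\frac{y^{|\lambda|}}{|\lambda|!}.
\end{equation}
In particular $\sum_{|\lambda|=n}g_\lambda s_\lambda(x)=n!$, so the vector
$s(x)=(s_\lambda(x))_{\lambda\in\Pi}$ is not zero. If $Y$ is invertible,
Wick's formula gives
\begin{equation}\tag{B.3}
s_\lambda(x)=\Pf Y\cdot
\Pf\bigl(\omega(X^iv,Y^{-1}X^jv)\bigr)_{i,j\in I(\lambda)} .
\end{equation}
Such points are dense, as one sees by translating. So $s$ defines a morphism
$\sigma:\X_n\to\OG$.

For $a\in\C$, call $\nu=\min\sigma(x+a)$ the \emph{type of $x$ at $a$}. We
have $|\nu|\le n$, and $\Pi$ contains all strict partitions of size at most
$n$. So (B.2) shows that $|\nu|$ is the multiplicity of $a$ in $\pi(x)$.
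Moreover $\nu$ is the only strict partition of this size with
$s_\nu(x+a)\ne0$. It follows that \emph{the type is locally constant in any
continuous family of pairs $(x,a)$ along which the multiplicity is constant}.

\begin{lemma}
\textup{(i)} For each $\lambda\in\SP_n$ there is a unique fixed point
$\xi_\lambda$ of type $\lambda$ at $0$, and there are no other fixed points.

\textup{(ii)} The morphism $\sigma$ maps
$\Omega_\lambda=\Omega_{\xi_\lambda}$ isomorphically onto $C_\lambda$. For
$x\in\Omega_\lambda$, the divisor of $w_{\sigma(x)}$ is $\pi(x)$.
\end{lemma}

\begin{proof}
Suppose that $\varpi(x)=0$. Then $\tau\cdot x$ has a limit as $\tau\to0$, so
$s_\nu(x)=0$ for $|\nu|>n$. The same holds for $x+y$. By (B.2) we get
$s(x+y)=e^{yN}s(x)$ and $w_{s(x)}(y)=\Pf(Y+y)$. As this polynomial is monic,
$\sigma(x)$ determines $s(x)$, hence all the $s_\nu(x+y)$. By (B.3), it
determines the rational functions $\omega(X^iv,(Y+y)^{-1}v)$. Expanding them
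at $y=\infty$ and using Proposition A(ii), we see that $\sigma$ is injective
on $\varpi^{-1}(0)$.

Let $\xi$ be a fixed point, of type $\lambda\in\SP_n$ at $0$. Then
$s_\nu(\xi)=0$ for all $\nu\neq\lambda$, so $\xi$ is determined by $\lambda$.
The function $s_\lambda$ is $T$-invariant, hence is a nonzero constant on
$\Omega_\xi$. Thus $\sigma(\Omega_\xi)\subset C_\lambda$. An injective
polynomial map $\C^n\to\C^n$ is an automorphism (see \cite{BR}). This proves
(ii).

It remains to construct $\xi_\lambda$. Let $V=\bigoplus_iV_i$, where $V_i$ is
the simple $\mathfrak{sl}_2$-module of dimension $2\lambda_i$ with its
invariant symplectic form. Let $X$ be the raising operator. Choose
$v_i\in V_i$ of weight $-1$ with $\omega(Xv_i,v_i)=\lambda_i$, and put
$v=\sum_iv_i$. The element $XR+RX+1$ of $\p$ has weight $0$, and is
orthogonal to the projector onto each $V_i$. Since the $V_i$ are pairwise non
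isomorphic, these projectors span the $\mathfrak{sl}_2$-invariants of $\p$.
So (A.8) has a solution $Y\in\p$ of weight $-2$. The resulting point $\xi$ is
fixed by $T$. Let $\mu$ be its type.

Since $s_\mu(\xi)\ne0$, the forms $\ell_i$ with $i\in I(\mu)$ span the dual
of $\ker Y$, which has even dimension. If a subset $I(\nu)$ of $I(\mu)$ gives
a basis of this dual, then $s_\nu(\xi)\ne0$, so $\nu=\mu$. Hence $V/\im Y$
has the weights $2i-1$ and $\ker Y$ has the weights $1-2i$, for
$i\in I(\mu)$. Therefore
\[
(1-q^{-2})\operatorname{ch}V=\sum_{i\in I(\mu)}(q^{2i-1}-q^{-2i-1}).
\]
The left side is $\sum_i(q^{2\lambda_i-1}-q^{-2\lambda_i-1})$, so
$\mu=\lambda$.
\end{proof}

\num{B.4}
We now describe the other fibres of $\pi$. Let $n=n_1+n_2$, and let
$U\subset\C^{(n_1)}\times\C^{(n_2)}$ be the set of pairs of divisors with
disjoint supports. The sum $U\to\C^{(n)}$ is \'etale.

\begin{lemma}
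There is an isomorphism over $U$
\[
(\X_{n_1}\times\X_{n_2})|_U\ \simeq\ \X_n\times_{\C^{(n)}}U .
\]
If $(x_1,x_2)$ corresponds to $x$, then $x$ and $x_i$ have the same type at
each point of $\pi(x_i)$.
\end{lemma}

\begin{proof}
Let $x_i=(X_i,Y_i,v_i)$ be defined on $(V_i,\omega_i)$, with $Z_i$ and $b_i$
as in A.7. Put $V=V_1\oplus V_2$, $Y=Y_1\oplus Y_2$ and $v=v_1+v_2$. The
spectra of $Z_1$ and $Y_2$ are disjoint, so the equation
\[
\varphi Z_1-Y_2\,\varphi=\omega_1(v_1,\cdot)\,v_2
\]
has a unique solution $\varphi:V_1\to V_2$. For the same reason it has a
solution with values in $\C[Y_2]v_2$. So $\im\varphi$ lies in this subspace,
which is isotropic and orthogonal to $v$. The map $\iota_1:V_1\to V$,
$z\mapsto z+\varphi(z)$, therefore satisfies
\[
\iota_1^*\omega=\omega_1,\qquad Z\iota_1=\iota_1Z_1 .
\]
Define $\iota_2$ in the same way. Then $V=\iota_1V_1\oplus\iota_2V_2$ is a
$Z$-stable decomposition, and the second equation in (A.9), with unknown $b$,
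splits into blocks. The diagonal blocks say that $\iota_i^*b$ satisfies (A.9)
on $V_i$. The mixed block has a unique solution, since the spectra of $Z_1$
and $Z_2$ are disjoint. So there is a unique solution $b$ with
$\iota_i^*b=b_i$ for $i=1,2$. It defines $X$, and hence $x$.

This construction is a morphism. It is bijective, because the generalized
eigenspaces of an element of $\p$ are symplectic and pairwise orthogonal.
Both sides are smooth of the same dimension, so it is an isomorphism.

Let $a$ be a point of $\pi(x_1)$. Let $x_c$ be the point built from
$(x_1,x_2+c)$. It is defined for all but finitely many $c\in\C$, and by B.1
its type at $a$ does not depend on $c$. As $c\to\infty$, the maps
$\iota_i$ tend to the inclusions and the mixed block tends to $0$, so $X$
tends to $X_1\oplus X_2$. Thus $c^{-n_2}s_\nu(x_c+a)$ tends to
$s_\nu(x_1+a)$ for every $\nu$. Hence $x_c$ and $x_1$ have the same type at
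$a$. The case of $x_2$ is symmetric.
\end{proof}

Let $D=\sum_an_a[a]\in\C^{(n)}$. By Proposition A(iii), Lemmas 1 and 2, and
translation, $\pi^{-1}(D)$ is a disjoint union of closed subvarieties
isomorphic to $\C^n$. There is exactly one for each family
$\boldsymbol\nu=(\nu^a)\in\prod_a\SP_{n_a}$, namely the set
$F_{\boldsymbol\nu}$ of points which have type $\nu^a$ at each $a$. Since
$\Omega_\lambda$ is finite over $\C^{(n)}$, the intersection number
$\Omega_\lambda\cdot F_{\boldsymbol\nu}$ is defined.

\begin{lemma}
We have
$\Omega_\lambda\cdot F_{\boldsymbol\nu}=[\,\prod_aP_{\nu^a}:P_\lambda]$.
The map $\Omega_\lambda\to\C^{(n)}$ has degree $g_\lambda$.
\end{lemma}

\begin{proof}
Let $m$ be the multiplicity of $F_{\boldsymbol\nu}$ in the scheme
$\pi^{-1}(D)$, which is a complete intersection. Let $L$ be the length of the
part of $\Omega_\lambda\cap\pi^{-1}(D)$ supported on $F_{\boldsymbol\nu}$.
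When Cohen--Macaulay subschemes of a smooth variety meet properly at a point,
the length is the intersection multiplicity of the associated cycles (see
\cite[\S7.1, \S8.2]{Fu}). So
$L=m\,(\Omega_\lambda\cdot F_{\boldsymbol\nu})$.

We compute $L$ in $\OG$, using Lemma 1(ii). For $a$ in the support of $D$,
let $H_a\subset\OG$ be the subscheme where $w_s$ vanishes at $a$ to order at
least $n_a$. It is cut out by $n_a$ hyperplanes. By (A.6), its support is the
union of the varieties $e^{-aN}\overline{C^\nu}$ with $|\nu|=n_a$. So $H_a$
is a complete intersection, and its class is the image of $P_1^{n_a}$. The
Schubert classes being independent, its cycle is
$\sum_\nu g_\nu\,[e^{-aN}\overline{C^\nu}]$.

If $s\in\overline{C_\lambda}\cap\bigcap_aH_a$, then $w_s$ has degree at least
$n$. So $s\in C_\lambda$, and $w_s$ vanishes at each $a$ to order exactly
$n_a$. Thus $\sigma$ identifies this intersection with the finite scheme
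$\Omega_\lambda\cap\pi^{-1}(D)$. Each of its points lies on a single
component of $H_a$, which is given by its type at $a$. By A.5 we get
\[
L=\prod_ag_{\nu^a}\cdot\Bigl[\,\prod_aP_{\nu^a}:P_\lambda\Bigr].
\]

Take $D=n[0]$ and $\nu^0=\lambda$. The intersection number is then $1$ by
Proposition A(iii), so $m=g_\lambda$. By translation and Lemma 2,
$m=\prod_ag_{\nu^a}$ in general. This gives the first assertion. The second
is the value of $L$ for a reduced divisor $D$.
\end{proof}

\num{B.5}
For $\mu\in\OP_n$ consider the finite map
\[
f_\mu:\C^{(\mu)}=\prod_k\C^{(m_k(\mu))}\longrightarrow\C^{(n)},
\qquad (D_k)\longmapsto\sum_kk\,D_k .
\]
Its source is an affine space of dimension $l(\mu)$. It embeds the open set
$\C^{(\mu)}_\circ$ where $\sum_kD_k$ is reduced. Let
$E_\mu^\circ\subset\X_n$ be the set of points above
$f_\mu(\C_\circ^{(\mu)})$ whose type at each point of $D_k$ is the one-row
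partition $(k)$. By Lemma 2 and translation, $E^\circ_\mu$ is a locally
trivial fibration over $\C_\circ^{(\mu)}$ with fibre $\C^n$. Its closure
$E_\mu$ is an irreducible $T$-stable subvariety of codimension
$n-l(\mu)=2\|\mu\|$.

\begin{lemma}
The classes $[E_\mu]\in H^{4\|\mu\|}(\X_n,\Z)$, $\mu\in\OP_n$, form a
$\Z$-basis of $H^*(\X_n,\Z)$.
\end{lemma}

\begin{proof}
We use the classical topology. By B.4, the sheaf $R^i\pi_!\Z$ vanishes for
$i\ne2n$. Put $\F=R^{2n}\pi_!\Z$, so that
\[
H^{i+2n}_c(\X_n,\Z)=H_c^i(\C^{(n)},\F).
\]
The stalk $\F_D$ is dual to the free abelian group on the components of
$\pi^{-1}(D)$. We identify this group with $\bigotimes_a\Gamma_{n_a}$ by
$F_{\boldsymbol\nu}\mapsto\bigotimes_aP_{\nu^a}$. To a point
$\delta=(D_k)$ of $f_\mu^{-1}(D)$ we attach the element
\[
P(\delta)=\bigotimes_a\ \prod_kP_k^{\,\mathrm{mult}_aD_k}
\ \in\ \bigotimes_a\Gamma_{n_a}.
\]

We claim that, for any local section $\gamma$ of $\F$, the integer
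$\gamma(P(\delta))$ is a locally constant function of $\delta$. Let
$D^0=\sum_in_i[a_i]$ with the $a_i$ distinct, and choose disjoint discs $U_i$
around them. By Lemma 2, above the neighbourhood $\prod_iU_i^{(n_i)}$ of
$D^0$ we may identify $\X_n$ with $\prod_i\X_{n_i}$, and the types are
preserved. For $(\lambda^i)\in\prod_i\SP_{n_i}$, the submanifold
$\prod_i\Omega_{\lambda^i}$ is proper over the base. Its Thom class is
therefore a section of $\F$, whose value on a component of a fibre is the
intersection number. By Lemma 3, this section is
\[
\bigotimes_ah_a\ \longmapsto\
\prod_i\Bigl[\ \prod_{a\in U_i}h_a:P_{\lambda^i}\Bigr].
\]
These sections give a basis of $\F_{D^0}$, so it is enough to check the claim
for them. Their value on $P(\delta)$ depends only on the degrees of the
divisors $D_k\cap U_i$, which are locally constant. The claim follows.

We thus have morphisms of sheaves $u_\mu:\F\to f_{\mu*}\Z$. Since
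$\Gamma=\Z[P_1,P_3,\dots]$, the elements $P(\delta)$, with
$\delta\in\bigsqcup_\mu f_\mu^{-1}(D)$, form a basis of
$\bigotimes_a\Gamma_{n_a}$. So $\bigoplus_\mu u_\mu$ is bijective on stalks,
and
\[
\F\simeq\bigoplus_{\mu\in\OP_n}f_{\mu*}\Z,\qquad
H_c^{i+2n}(\X_n,\Z)\simeq\bigoplus_{\mu\in\OP_n}H^i_c(\C^{(\mu)},\Z).
\]
Each summand is $\Z$ for $i=2l(\mu)$ and is zero otherwise.

The projection onto the summand $\mu$ is integration over $E_\mu$. Indeed,
both maps factor through the top cohomology group with compact supports of
$\X_n\times_{\C^{(n)}}\C^{(\mu)}$, a variety of dimension $n+l(\mu)$. This
group is generated by classes supported above $\C_\circ^{(\mu)}$. There
$P(\delta)$ is the fibre of $E_\mu^\circ$, so the two maps agree by Fubini's
theorem. The lemma now follows from Poincar\'e duality.
\end{proof}

\num{B.6}
Write $H_T^*(\mathrm{pt},\Q)=\Q[t]$, where $t$ is the Euler class of the
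character of weight $1$. By Lemma 4, $\X_n$ has no odd cohomology. So
$H^*_T(\X_n,\Q)$ is a free $\Q[t]$-module on the equivariant classes
$[E_\mu]_T$, and its quotient by $t$ is $H^*(\X_n,\Q)$. By the localization
theorem, restriction to the points $\xi_\lambda$ is an injective algebra
homomorphism
\[
\rho:H^*_T(\X_n,\Q)\longrightarrow\Q[t]\otimes\Q^{\SP_n}
=\Q[t]\otimes\ZZ_n ,
\]
where the last identification is that of A.3.

\begin{propB}
For $\mu\in\OP_n$ we have
\[
\rho\,[E_\mu]_T=(2t^2)^{\|\mu\|}\,e_\mu,\qquad\text{where}\quad
e_\mu\in d_\mu+\ZZ_n^{\|\mu\|-1}\otimes\Q .
\]
Consequently $\rho$ identifies $H^*_T(\X_n,\Q)$ with
$\sum_kt^{2k}\,\Q[t]\otimes\ZZ_n^k$.
\end{propB}

\begin{proof}
Put $l=l(\mu)$ and $m_k=m_k(\mu)$. The intersection
$E_\mu\cap\Omega_\lambda$ is finite over the irreducible variety
$\im f_\mu$, which has dimension $l$. So it is a proper intersection, and
\[
\pi_*(E_\mu\cdot\Omega_\lambda)=K\,[\im f_\mu]
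\]
for some integer $K$. Above $f_\mu(\C_\circ^{(\mu)})$, the variety $E_\mu$
coincides with the smooth family $E_\mu^\circ$. So $K$ is the intersection
number of $\Omega_\lambda$ with a fibre of this family. By Lemma 3,
$K=[\,\prod_kP_k^{m_k}:P_\lambda]$.

The equivariant cohomology rings of $\Omega_\lambda$ and of $\C^{(n)}$ are
both $\Q[t]$, and $\pi_*$ is multiplication by the degree $g_\lambda$. The
weights of $T$ on $\C^{(m)}$ are $1,\dots,m$, and $f_\mu$ is birational onto
its image. Localization at the origin therefore gives
\[
[\im f_\mu]_T=f_{\mu*}(1)=\frac{n!}{\prod_km_k!}\ t^{\,n-l}.
\]
Hence the restriction of $[E_\mu]_T$ to $\xi_\lambda$ is
\[
t^{\,n-l}\ \frac{n!}{g_\lambda}\
\Bigl[\ \prod_k\frac{P_k^{m_k}}{m_k!}:P_\lambda\Bigr].
\]
The first assertion follows from (A.2) and (A.4). The second follows from the
first, because the $e_\mu$ with $\|\mu\|\le k$ form a basis of
$\ZZ_n^k\otimes\Q$.
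\end{proof}

\section*{C. Theorem and consequences}

\num{C.1}
We pass from Proposition B to ordinary cohomology by taking the associated
graded ring, as is done for the Hilbert scheme in \cite[C.1]{Va}.

\begin{theorem}
For every $n\ge1$ there is an isomorphism of rings
\[
H^*(\X_n,\Z)\ \simeq\ \Gr\ZZ_n
\]
which takes $[E_\mu]$ to $\bar d_\mu$ for all $\mu\in\OP_n$. It identifies
$H^{4k}(\X_n,\Z)$ with $\ZZ_n^k/\ZZ_n^{k-1}$, and the other cohomology groups
vanish.
\end{theorem}

\begin{proof}
By Lemma 4, the map $[E_\mu]\mapsto\bar d_\mu$ is an isomorphism of free
abelian groups. It is enough to check over $\Q$ that it is multiplicative.
Write
\[
e_\mu e_\nu=\sum_{\|\kappa\|\le\|\mu\|+\|\nu\|}c_{\mu\nu}^\kappa\,e_\kappa .
\]
By Proposition B, $e_\mu$ and $d_\mu$ have the same image in
$\Gr\ZZ_n\otimes\Q$. So the $c^\kappa_{\mu\nu}$ with
$\|\kappa\|=\|\mu\|+\|\nu\|$ are the structure constants of $\Gr\ZZ_n$ in the
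basis $(\bar d_\mu)$. Since $\rho$ is injective,
\[
[E_\mu]_T\,[E_\nu]_T=\sum_\kappa c^\kappa_{\mu\nu}\,
(2t^2)^{\|\mu\|+\|\nu\|-\|\kappa\|}\,[E_\kappa]_T .
\]
Now set $t=0$.
\end{proof}

\num{C.2}
By Proposition A(i), $\mathcal V=M_n\times_{\Sp(V)}V$ is a symplectic vector
bundle of rank $2n$ on $\X_n$. Let $J_1,\dots,J_n$ be the odd Jucys--Murphy
elements of the spin group algebra. Each $J_i$ is a sum of lifts of
transpositions. A symmetric polynomial in the $J_i^2$ with integer
coefficients lies in $\ZZ_n$. Its image under $\chi_\lambda$ is its value at
the $n$ numbers $c(c+1)/2$, where $0\le c<\lambda_j$ and
$1\le j\le l(\lambda)$ (see \cite{VS}, \cite{TW}). Let
$\varepsilon_k\in\ZZ_n^k$ be the $k$-th elementary symmetric polynomial in
the $J_i^2$.

\begin{corollary}
\textup{(i)} The isomorphism of the Theorem takes $(-1)^kc_{2k}(\mathcal V)$
to the image of $\varepsilon_k$ in $\ZZ_n^k/\ZZ_n^{k-1}$.

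\textup{(ii)} The variety $\X_n$ is simply connected. It has the homotopy
type of a CW complex with one cell of dimension $2(n-l(\mu))$ for each
$\mu\in\OP_n$.
\end{corollary}

\begin{proof}
(i) The bundle $\mathcal V$ is equivariant for the double cover of $T$. By
the construction of $\xi_\lambda$ in Lemma 1, its Chern roots at this point
are $\pm(c+\frac12)t$ with $0\le c<\lambda_j$. Since
$(c+\frac12)^2=2\bigl(c(c+1)/2+\frac18\bigr)$, we get
\[
\rho\bigl((-1)^kc^T_{2k}(\mathcal V)\bigr)\ \in\
(2t^2)^k\bigl(\varepsilon_k+\ZZ_n^{k-1}\otimes\Q\bigr).
\]
This proves (i) over $\Q$, hence over $\Z$, since there is no torsion.

(ii) By the Theorem, $\X_n$ is connected. So the fundamental group of the
dense open set $E^\circ_{(1^n)}$ maps onto that of $\X_n$. This open set is a
fibration with contractible fibres over the space of reduced divisors. Since
$g_{(n)}=1$, Lemma 3 shows that $\Omega_{(n)}$ is a section of $\pi$. So
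every loop in $\X_n$ is homotopic to a loop in $\Omega_{(n)}\simeq\C^n$, and
$\X_n$ is simply connected. A simply connected CW complex whose homology is
free of finite rank is homotopy equivalent to one with a cell for each basis
element (see \cite[4.C]{Ha}).
\end{proof}

\begin{remarks}
(1) For $n=3$, the class $[E_{(3)}]_T$ restricts to $6t^2$ at $\xi_{(3)}$ and
to $0$ at $\xi_{(2,1)}$. The class $-c_2^T(\mathcal V)$ restricts to
$\frac{35}4t^2$ and $\frac{11}4t^2$. So $\X_3$ has the homotopy type of
$S^4$, and $H^4(\X_3,\Z)$ is generated by $[E_{(3)}]=-c_2(\mathcal V)$. For
general $n$, the leading terms of the $\varepsilon_k$ are computed in
\cite{TW} in terms of Catalan numbers.

(2) The variety $\X_n$ is affine. It is the spin counterpart of the
Calogero--Moser space $\mathcal C_n$, which is diffeomorphic to the Hilbert
scheme. We do not construct a counterpart of the Hilbert--Chow resolution.
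The cohomology ring of $\mathcal C_n$ with complex coefficients is computed
in \cite{EG}, and the equivariant one in \cite{BS}. Spin analogues of the
rational Cherednik algebras used there were introduced in \cite{Wa}. They
play no part in our proofs.

(3) Several steps adapt known arguments. Lemma 1 is an orthogonal version of
Wilson's description of the cells of $\mathcal C_n$ in \cite{Wi}, and the
Pfaffians of B.1 are modelled on the tau functions of \cite{DJKM}. The count
in Lemma 3 is that of \cite{EH}, carried over to the spinor variety in
\cite{Pu}; for the multiplicities of the fibres in $\mathcal C_n$, see
\cite{FG}. The maps $f_\mu$ are those which appear, with rational
coefficients, in the decomposition of the Hilbert--Chow morphism in
\cite{GS}.
\end{remarks}

\end{document}
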